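\documentclass[letterpaper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Expect}{\mathbf{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\hausdim}{\dim_{\mathbf{H}}}

\title{Large Sets in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A subset of $\RR^d$ is in $k$-general position if any $k+2$ of its points are affinely independent. By the slicing theorem, a Borel set with this property has Hausdorff dimension at most $d-k$. Spheres attain this bound for $k=1$ and moment curves attain it for $k=d-1$, but for the other values of $k$ the known constructions have dimension less than $d/2$. We prove that the bound is attained for all $k$ and $d$, and we locate the threshold exactly in the scale of capacities. More generally, every Borel set of positive $s$-dimensional measure has a compact subset of dimension at least $s-k$ in $k$-general position.

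We give two applications. The largest dimension of a compact set in $\RR^d$ whose $r$-simplices never cross is $d-2r$. The largest dimension of a Borel subgroup of $\RR^d$ that meets every $k$-dimensional subspace in a countable set is $d-k$.
\end{abstract}

Finitely many points chosen at random in $\RR^d$ are in general position: no three lie on a line, no four lie on a plane, and so on. How thick can an infinite set with this property be? Borsuk \cite{Borsuk} took up the question for topological dimension, and it developed into the theory of $k$-regular embeddings. Topological dimension is severely restricted. For instance, if no four points of an $m$-dimensional manifold in $\RR^d$ are coplanar, then its open chords are disjoint and fill out a set of dimension $2m+1$, so $m\le (d-1)/2$. For Hausdorff dimension such parameter counts can fail. Maga \cite{Maga}, extending a construction of Keleti \cite{Keleti}, found compact sets of full dimension that contain no parallelogram. This does not settle the matter, since coplanarity comprises a continuum of linear relations, and the slicing theorem shows that excluding all of them must cost some dimension.

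To state the problem precisely, fix integers $1\le k<d$. We say that $X\subset\RR^d$ is in \emph{$k$-general position} if any $k+2$ or fewer distinct points of $X$ are affinely independent. For infinite $X$, this means that every $k$-dimensional plane contains at most $k+1$ points of $X$. Put
\[
D(d,k)=\sup\{\hausdim X : X\subset\RR^d \text{ is compact and in $k$-general position}\}.
\]
The slicing theorem of Marstrand \cite{Marstrand} and Mattila \cite{Mattila75} gives $D(d,k)\le d-k$. Equality holds for $k=1$, because a sphere meets each line at most twice. It also holds for $k=d-1$, as the curve $(t,t^2,\dots,t^d)$ shows.

For $2\le k\le d-2$ the known lower bounds are much smaller. Boltyanskii, Ryshkov and Shashkin \cite{BRS} showed that an $m$-dimensional manifold in $k$-general position must satisfy $(\lfloor k/2\rfloor+1)(m+1)\le d+1$. The method of Fraser and Pramanik \cite{FP}, which uses only the codimension of the forbidden configurations, leads to the value $(d-k)/(k+1)$. M\'ath\'e \cite{Mathe} constructed compact sets of dimension $d/n$ avoiding the zeros of any countable family of rational polynomials of degree at most $n$. Applied to a $(k+1)\times(k+1)$ minor, his theorem gives $D(d,k)\ge d/(k+1)$. To our knowledge, $D(d,k)$ has not been determined for any pair in this range.

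In this paper we determine $D(d,k)$ in all cases. The construction can be carried out inside any given Borel set. A \emph{modulus} is a continuous nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(r)\to0$ as $r\to0$.

\begin{theorem}\label{main}
Let $k\ge1$ be an integer, let $k<s\le d$, and let $Y\subset\RR^d$ be a Borel set with $\HH^s(Y)>0$. Then $Y$ contains a compact set $X$ in $k$-general position with $\hausdim X\ge s-k$. Moreover, for any prescribed modulus $\omega$, the set $X$ can be chosen to support a probability measure $\nu$ with
\[
\iint \frac{\omega(|x-y|)}{|x-y|^{s-k}}\,d\nu(x)\,d\nu(y)<\infty .
\]
\end{theorem}

\begin{corollary}\label{value}
For all $1\le k<d$ we have $D(d,k)=d-k$, and the supremum is attained.
\end{corollary}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item The loss of dimension does not grow with $d$. In $\RR^{100}$, a manifold with no four coplanar points has dimension at most $49$, and M\'ath\'e's theorem gives a compact set of dimension $100/3$. The correct value is $98$.

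\item When $s=d$, the modulus $\omega$ may decay as slowly as we like, but it cannot be removed. Lemma \ref{sharp} below shows that a compact set carrying a probability measure of finite $(d-k)$-energy is never in $k$-general position. Taking $Y$ to be an $s$-dimensional plane shows that Theorem \ref{main} is sharp in the same sense for every integer $s$. We do not know whether $s-k$ is optimal for non-integer $s$. Nor do we know whether one can have $\HH^{d-k}(X)>0$ when $2\le k\le d-2$.

\item The set $X$ is an intersection of independent random sets $W_j$ at rapidly decreasing scales. Each $W_j$ consists of the points whose image under a random linear map $\RR^d\to\RR^{k+1}$ is close to a slightly bent lattice. The use of a lattice to force gaps in the values of a polynomial comes from Falconer \cite{Falconer}. Shifting the lattice so that zero falls in a gap is M\'ath\'e's device \cite{Mathe}. Our construction differs in three ways. Only $k+1$ linear coordinates are constrained at each stage, which accounts for the gain in dimension. These coordinates are chosen afresh at random, so that distinct points survive almost independently. Finally, the shift is given by a polynomial, so no list of tuples of cubes has to be maintained. The size of $X$ is then estimated by the second moment method for random cutout sets, as in Hawkes \cite{Hawkes} and Kahane \cite{KahaneMart}. Random linear maps play a similar role in Kahane's intersection theorem \cite{KahaneInt}.

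Section \ref{single} analyzes one stage of the construction. Section \ref{construction} fixes the scales and proves that $X$ is in general position. Section \ref{bounds} contains the lower and upper bounds on size, and Section \ref{applications} contains the applications.
\end{enumerate}

\section{Notation and Standard Facts}\label{notation}

\begin{enumerate}
\item We write $|x|$ for the Euclidean norm, $|x|_\infty$ for the maximum norm, and $e_1,\dots,e_{k+1}$ for the standard basis of $\RR^{k+1}$. A \emph{$k$-plane} is a $k$-dimensional affine subspace. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $d$, $k$, $s$ and the measure $\mu$ fixed in Section \ref{construction}.

\item\label{energy} The \emph{$t$-energy} of a measure $\nu$ is $I_t(\nu)=\iint|x-y|^{-t}\,d\nu(x)\,d\nu(y)$. If a set supports a probability measure of finite $t$-energy, then its Hausdorff dimension is at least $t$ \cite[Chapter 8]{MattilaBook}.

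\item\label{frostman} \emph{Frostman's lemma} \cite[Theorem 8.8]{MattilaBook}: if $Y$ is Borel and $\HH^s(Y)>0$, then there is a probability measure $\mu$, supported on a compact subset of $Y$, and a constant $C$ such that $\mu(B(x,r))\le Cr^s$ for all $x$ and $r$.

\item\label{projection} \emph{The projection theorem} \cite[Theorem 9.7]{MattilaBook}: let $0<m<d$ be an integer, and let $\nu$ be a finite, compactly supported measure on $\RR^d$ with $I_m(\nu)<\infty$. For almost every $m$-dimensional subspace $V$, the image of $\nu$ under the orthogonal projection $P_V$ has a density $f_V\in L^2(V)$. Furthermore $\int\|f_V\|_2^2\,dV\le C_{d,m}\,I_m(\nu)$, where $dV$ is the invariant probability measure on the Grassmannian.

\item\label{slicing} \emph{The slicing theorem} \cite[Chapter 10]{MattilaBook}: if $E\subset\RR^d$ is Borel and $\hausdim E>d-k$, then some $k$-plane meets $E$ in a set of positive Hausdorff dimension, hence in an uncountable set.

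\item\label{free} An $m\times n$ integer matrix $A$ is \emph{balanced} if its rows are linearly independent and each row sums to zero. A set $X\subset\RR^d$ is \emph{$k$-free} if, for all distinct $x_1,\dots,x_n\in X$ and every balanced $m\times n$ matrix $A$ with $m\le k+1$, the vectors
\begin{equation}\label{combos}
v_r=\sum_{i=1}^n A_{ri}x_i\qquad(1\le r\le m)
\end{equation}
are linearly independent over $\RR$. The choice $v_r=x_{r+1}-x_1$ shows that a $k$-free set is in $k$-general position. The set we construct for Theorem \ref{main} will be $k$-free.
\end{enumerate}

\section{Avoidance at One Scale}\label{single}

This section introduces the sets used at each stage of the construction. They depend on an integer $N\ge2$, a number $\varepsilon\in(0,1/2]$, a polynomial $\gamma\colon\RR^d\to\RR$, a linear map $T\colon\RR^d\to\RR^{k+1}$, and a vector $b\in\RR^{k+1}$. Put
\[
\delta=N^{-(k+1)},\qquad \Lambda=N^{-1}\ZZ^{k+1},
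\]
and define the closed set
\[
W(N,\varepsilon,\gamma,T,b)=\Big\{x\in\RR^d:\ Tx+b+\delta\gamma(x)e_1\in\Lambda+[-\varepsilon\delta,\varepsilon\delta]^{k+1}\Big\}.
\]
We need two facts about these sets. Every degenerate configuration is excluded by an open set of maps $T$. When $T$ and $b$ are random, two points that are not too close belong to the set almost independently.

\begin{lemma}\label{avoid}
Let $x_1,\dots,x_n\in\RR^d$ be distinct, and let $A$ be a balanced $m\times n$ matrix with $m\le k+1$. Suppose the vectors $v_1,\dots,v_m$ in \eqref{combos} are linearly dependent. Then there are a polynomial $\gamma$ with rational coefficients, a nonempty open set $\mathcal U$ of linear maps $\RR^d\to\RR^{k+1}$, and numbers $\varepsilon_*>0$ and $N_*$ such that
\[
\{x_1,\dots,x_n\}\not\subset W(N,\varepsilon,\gamma,T,b)
\]
whenever $T\in\mathcal U$, $\varepsilon\le\varepsilon_*$, $N\ge N_*$ and $b\in\RR^{k+1}$.
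\end{lemma}

\begin{proof}
Deleting rows of $A$ leaves it balanced, so we may assume that $v_1,\dots,v_m$ is a minimal dependent family. Then $v_2,\dots,v_m$ are independent and $v_1=\sum_{r=2}^m c_rv_r$ for some real numbers $c_r$. When $m=1$, this says that $v_1=0$. Set
\[
a_i=A_{1i}-\sum_{r=2}^m c_rA_{ri}.
\]
The $a_i$ are not all zero, since the rows of $A$ are independent. They satisfy
\begin{equation}\label{relation}
\sum_i a_i=0\qquad\text{and}\qquad\sum_i a_ix_i=0 .
\end{equation}
The points $x_i$ are distinct, so a real polynomial can take arbitrary prescribed values at them. Choose one for which $\sum_i a_i\gamma(x_i)=1/2$, and perturb its coefficients to be rational. We obtain a rational polynomial $\gamma$ with
\[
\tau:=\sum_i a_i\gamma(x_i)\in(0,1).
\]
Choose also a linear map $T_*$ with $T_*v_r=e_r$ for $2\le r\le m$.

Suppose that every $x_i$ lies in $W(N,\varepsilon,\gamma,T,b)$. Then there are vectors $\eta_i$ with $|\eta_i|_\infty\le\varepsilon$ such that
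\[
y_i:=Tx_i+b+\delta\big(\gamma(x_i)e_1+\eta_i\big)\in\Lambda .
\]
The vectors $w_r=\sum_iA_{ri}y_i$ also lie in $\Lambda$. Write $\det_m(u_1,\dots,u_m)$ for the determinant formed from the first $m$ coordinates of $u_1,\dots,u_m\in\RR^{k+1}$. Since $m\le k+1$,
\begin{equation}\label{integer}
{\det}_m(w_1,\dots,w_m)\in N^{-m}\ZZ\subset\delta\ZZ .
\end{equation}
The rows of $A$ sum to zero, so $b$ cancels from $w_r$, and
\[
w_r=Tv_r+\delta\zeta_r,\qquad\text{where }\ \zeta_r=\sum_iA_{ri}\big(\gamma(x_i)e_1+\eta_i\big).
\]
By \eqref{relation},
\[
w_1-\sum_{r=2}^m c_rw_r=\sum_i a_iy_i=\delta\Big(\tau e_1+\sum_i a_i\eta_i\Big).
\]
A column operation therefore gives
\[
\delta^{-1}{\det}_m(w_1,\dots,w_m)={\det}_m\Big(\tau e_1+\sum_i a_i\eta_i,\ Tv_2+\delta\zeta_2,\ \dots,\ Tv_m+\delta\zeta_m\Big).
\]
The right side is a continuous function of $(T,\delta,\eta_1,\dots,\eta_n)$ that does not involve $b$, and its value at $(T_*,0,0,\dots,0)$ is $\tau$. Hence it lies in $(0,1)$ when $T$ is close to $T_*$, $N$ is large and $\varepsilon$ is small. This contradicts \eqref{integer}.
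\end{proof}

\begin{lemma}\label{prob}
Fix $N$, $\varepsilon$ and $\gamma$. Let the entries of $T$ be independent standard Gaussians, and let $b$ be uniform on $[0,1]^{k+1}$ and independent of $T$. Put $W=W(N,\varepsilon,\gamma,T,b)$ and $p=(2\varepsilon)^{k+1}\delta^k$. Then $W$ has the following two properties.
\begin{enumerate}
\item \emph{Density}: $\Prob(x\in W)=p$ for every $x\in\RR^d$.
\item \emph{Decorrelation}: if $|x-y|=r>0$, then
\[
\Prob(x,y\in W)\le p^2\min\Big\{\Big(1+\frac1{Nr}\Big)^{k+1},\ \frac1p\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be the class of $Tx+b+\delta\gamma(x)e_1$ in the torus $\RR^{k+1}/\Lambda$. Since $N$ is an integer, $u$ is uniform conditionally on $T$. Thus $u$ is uniform and independent of $T$. Let $S$ be the image of $[-\varepsilon\delta,\varepsilon\delta]^{k+1}$ in the torus. Then $x\in W$ exactly when $u\in S$, and this has probability $(2\varepsilon\delta N)^{k+1}=p$. This proves the first property, and also the bound $\Prob(x,y\in W)\le p$.

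Now condition on $u$. The point $y$ lies in $W$ exactly when the class of $T(y-x)$ lies in a certain translate of $S$, determined by $u$. The coordinates of $T(y-x)$ are independent centered Gaussians of variance $r^2$. Their common density $g$ is unimodal and bounded by $1/r$. Comparing a sum with an integral, we get
\[
\sum_{l\in\ZZ}g(t+l/N)\le N\int g+\max g\le N\Big(1+\frac1{Nr}\Big)\qquad\text{for all }t\in\RR .
\]
So each coordinate lies in a given interval of length $2\varepsilon\delta$ modulo $1/N$ with probability at most $2\varepsilon\delta N(1+1/(Nr))$. It follows that $\Prob(y\in W\mid u)\le p\,(1+1/(Nr))^{k+1}$. Integrating over $u\in S$ completes the proof.
\end{proof}

\noindent\emph{Remarks:}
\begin{enumerate}[1.]
\item These two lemmas explain the exponent in Theorem \ref{main}. A minor of order $k+1$ with entries in $N^{-1}\ZZ$ is a multiple of $\delta$, so the lattice may be thickened by about $\delta$ before the gaps close. Each constrained coordinate is then confined to a set of density about $N\delta=\delta^{k/(k+1)}$. With $k+1$ constrained coordinates the total density is about $\delta^k$, which corresponds to codimension $k$. Constraining all $d$ coordinates would give codimension $dk/(k+1)$, and hence the dimension $d/(k+1)$ of \cite{Mathe}.

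\item A fixed map $T$ would not suffice, because a set can be degenerate along the fibers of $T$. This is the reason for changing $T$ from one stage to the next.
\end{enumerate}

\section{The Random Construction}\label{construction}

Let $Y$, $s$, $k$ and $\omega$ be as in Theorem \ref{main}. By Frostman's lemma there is a probability measure $\mu$, with compact support $K\subset Y$, such that
\begin{equation}\label{ball}
\mu(B(x,r))\lesssim r^s\qquad\text{for all }x\in\RR^d\text{ and }r>0 .
\end{equation}
In particular $\mu$ has no atoms. Enlarging $\omega$ only strengthens the theorem, so we may assume
\begin{equation}\label{enlarge}
\omega(r)\ge r^{(s-k)/2}\qquad\text{and}\qquad\omega(r)\ge\frac1{\log(2+1/r)} .
\end{equation}

Let $\gamma_1,\gamma_2,\dots$ be a sequence in which every polynomial on $\RR^d$ with rational coefficients occurs infinitely often, and let $\varepsilon_j=1/(2j)$. We choose integers $N_j$ inductively, starting from $N_0=1$. For $j\ge1$ we write
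\[
\delta_j=N_j^{-(k+1)},\qquad p_j=j^{-(k+1)}\delta_j^k,\qquad M_j=\frac1{p_1\cdots p_{j-1}},
\]
with $M_1=1$. The number $M_j$ depends only on $N_1,\dots,N_{j-1}$, and $\omega(r)\to0$ as $r\to0$. We may therefore take $N_j$ so large that
\begin{equation}\label{scales}
N_j\ge2N_{j-1}\qquad\text{and}\qquad j^{k+1}M_j\,\omega(1/N_j)\le2^{-j}.
\end{equation}

Let $(T_j,b_j)$, $j\ge1$, be independent pairs, each distributed as in Lemma \ref{prob}. Define
\[
W_j=W(N_j,\varepsilon_j,\gamma_j,T_j,b_j)\qquad\text{and}\qquad X=K\cap\bigcap_{j\ge1}W_j .
\]
Then $X$ is a compact subset of $Y$, and $\Prob(x\in W_j)=p_j$ for every $x$.

\begin{lemma}\label{isfree}
Almost surely, $X$ is $k$-free.
\end{lemma}

\begin{proof}
Fix a rational polynomial $\gamma$ and a nonempty open box $\mathcal B$ with rational corners in the space of $(k+1)\times d$ matrices. The events $T_j\in\mathcal B$ are independent and have the same positive probability. So, almost surely, there are infinitely many $j$ with $\gamma_j=\gamma$ and $T_j\in\mathcal B$. There are countably many pairs $(\gamma,\mathcal B)$, so almost surely this holds for all of them at once. Fix such an outcome.

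Suppose $X$ is not $k$-free. Then some distinct $x_1,\dots,x_n\in X$ and some balanced matrix satisfy the hypotheses of Lemma \ref{avoid}. Let $\gamma$, $\mathcal U$, $\varepsilon_*$ and $N_*$ be given by that lemma. The set $\mathcal U$ contains a rational box, while $\varepsilon_j\to0$ and $N_j\to\infty$. Hence there is an index $j$ with $\gamma_j=\gamma$, $T_j\in\mathcal U$, $\varepsilon_j\le\varepsilon_*$ and $N_j\ge N_*$. For this $j$, one of the points $x_i$ lies outside $W_j$, contradicting $x_i\in X$.
\end{proof}

It remains to show that $X$ is large with positive probability.

\section{Energy Bounds}\label{bounds}

Write $\phi(r)=\omega(r)\,r^{k-s}$ for $r>0$, and $\phi(0)=\infty$. By \eqref{enlarge}, $\phi$ is a continuous map from $[0,\infty)$ to $(0,\infty]$, and it is bounded away from zero on bounded sets. For a measure $\nu$, let
\[
I_\phi(\nu)=\iint\phi(|x-y|)\,d\nu(x)\,d\nu(y).
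\]
We will find a nonzero measure $\nu$ on $X$ with $I_\phi(\nu)<\infty$. The correlation between two points at distance $r$, accumulated over all stages, is bounded by
\[
\Pi(r)=\prod_{j\ge1}\kappa_j(r),\qquad\text{where }\ \kappa_j(r)=\min\Big\{\Big(1+\frac1{N_jr}\Big)^{k+1},\ \frac1{p_j}\Big\}\ge1 .
\]

\begin{lemma}\label{integral}
We have $\displaystyle\iint\phi(|x-y|)\,\Pi(|x-y|)\,d\mu(x)\,d\mu(y)<\infty$.
\end{lemma}

\begin{proof}
Let $j\ge0$ and $r\ge1/N_{j+1}$. The first condition in \eqref{scales} gives
\begin{equation}\label{tail}
\prod_{i>j}\kappa_i(r)\le\exp\Big((k+1)\sum_{i>j}\frac{N_{j+1}}{N_i}\Big)\le e^{2(k+1)} .
\end{equation}
The case $j=0$ shows that the integrand is bounded on the part of $K\times K$ where $|x-y|\ge1/N_1$. The diagonal has $\mu\times\mu$ measure zero. So it suffices to sum, over $j\ge1$, the contributions of the regions
\[
R_j=\{(x,y):1/N_{j+1}\le|x-y|<1/N_j\}.
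\]

Suppose $1/N_{j+1}\le r<1/N_j$. We bound $\kappa_i(r)$ by $1/p_i$ for $i<j$, and use \eqref{tail} for $i>j$. This yields $\Pi(r)\lesssim M_j\kappa_j(r)$. Since $N_jr<1$, we have
\[
\kappa_j(r)\le\Big(\frac2{N_jr}\Big)^{k+1}=\frac{2^{k+1}\delta_j}{r^{k+1}}\qquad\text{and}\qquad\kappa_j(r)\le\frac1{p_j}=\frac{j^{k+1}}{\delta_j^k}.
\]
Together with the monotonicity of $\omega$ and the second condition in \eqref{scales}, these bounds give
\[
\phi(r)\Pi(r)\lesssim j^{k+1}M_j\,\omega(1/N_j)\,r^{-s}\min\Big\{\frac{\delta_j}{r},\Big(\frac r{\delta_j}\Big)^k\Big\}
\le2^{-j}r^{-s}\min\Big\{\frac{\delta_j}{r},\Big(\frac r{\delta_j}\Big)^k\Big\}.
\]
Fix $x$, and consider the annulus $2^l\delta_j\le|x-y|<2^{l+1}\delta_j$, where $l\in\ZZ$. On it the minimum above is at most $2\cdot2^{-|l|}$, because $k\ge1$. By \eqref{ball}, the integral of $|x-y|^{-s}\,d\mu(y)$ over the annulus is $\lesssim1$. Summing over $l$ and integrating in $x$, we find that $R_j$ contributes $\lesssim2^{-j}$. These contributions are summable.
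\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge1$, define a random measure $\mu_n$ by
\[
d\mu_n(x)=\prod_{j=1}^n\frac{\mathbf 1_{W_j}(x)}{p_j}\,d\mu(x).
\]
It is supported on the compact set $K\cap W_1\cap\dots\cap W_n$. The sets $W_j$ are independent, so by the density property in Lemma \ref{prob}, the total masses $Z_n=\mu_n(\RR^d)$ form a nonnegative martingale of mean one. By the decorrelation property and Tonelli's theorem,
\[
\Expect\,I_\phi(\mu_n)\le\iint\phi(|x-y|)\,\Pi(|x-y|)\,d\mu(x)\,d\mu(y).
\]
Lemma \ref{integral} now shows that $\sup_n\Expect\,I_\phi(\mu_n)<\infty$. Since $\phi(|x-y|)$ is bounded away from zero on $K\times K$, we also have $\sup_n\Expect\,Z_n^2<\infty$.

Thus $Z_n$ converges almost surely and in $L^2$ to a finite random variable $Z$ of mean one. In particular, $Z>0$ with positive probability. By Fatou's lemma, $\liminf_nI_\phi(\mu_n)<\infty$ almost surely. Using Lemma \ref{isfree}, we can therefore fix an outcome for which
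\[
Z_n\to Z\in(0,\infty),\qquad\liminf_{n\to\infty}I_\phi(\mu_n)<\infty,\qquad X\text{ is $k$-free}.
\]

Pass to a subsequence along which $I_\phi(\mu_n)$ is bounded by some $B<\infty$ and $\mu_n$ converges weakly to a measure $\mu_\infty$. This measure has mass $Z$. It is supported on each of the compact sets $K\cap W_1\cap\dots\cap W_n$, and hence on $X$. For each $L>0$, the kernel $\min\{\phi(|x-y|),L\}$ is continuous, so its integral against $\mu_\infty\times\mu_\infty$ is at most $B$. Letting $L\to\infty$ gives $I_\phi(\mu_\infty)\le B$.

The probability measure $\nu=\mu_\infty/Z$ therefore satisfies the energy bound in the theorem. By the second inequality in \eqref{enlarge}, $I_t(\nu)<\infty$ for every $0<t<s-k$, so $\hausdim X\ge s-k$. Since $X$ is $k$-free, it is in $k$-general position.
\end{proof}

\begin{proof}[Proof of Corollary \ref{value}]
Apply Theorem \ref{main} with $Y=[0,1]^d$ and $s=d$. The reverse inequality is the slicing theorem.
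\end{proof}

The next lemma shows that the modulus cannot be omitted. It is an endpoint form of the slicing theorem and follows from the projection theorem in a standard way. We include the proof for completeness.

\begin{lemma}\label{sharp}
Suppose a compact set $X\subset\RR^d$ supports a probability measure $\nu$ with $I_{d-k}(\nu)<\infty$. Then for every integer $L$, some $k$-plane contains more than $L$ points of $X$.
\end{lemma}

\begin{proof}
Let $m=d-k$, and suppose that every $k$-plane contains at most $L$ points of $X$. Fix $\rho>0$. Partition $\RR^d$ into congruent half-open cubes $Q$ of diameter $\rho$, and let $\nu_Q$ be the restriction of $\nu$ to $Q$. Only finitely many of these restrictions are nonzero.

For almost every $m$-dimensional subspace $V$, the projections of $\nu$ and of each $\nu_Q$ to $V$ have densities $f_V$ and $f_{Q,V}$, and $f_V=\sum_Qf_{Q,V}$. The function $f_{Q,V}$ vanishes almost everywhere outside the $\sigma$-compact set $P_V(X\cap Q)$. The fibers of $P_V$ are $k$-planes, so each point of $V$ lies in at most $L$ of these sets. By the Cauchy--Schwarz inequality, $\|f_V\|_2^2\le L\sum_Q\|f_{Q,V}\|_2^2$. Applying the projection theorem to each $\nu_Q$, we obtain
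\[
\int\|f_V\|_2^2\,dV\le C_{d,m}L\sum_QI_m(\nu_Q)\le C_{d,m}L\iint_{|x-y|\le\rho}|x-y|^{-m}\,d\nu(x)\,d\nu(y).
\]
As $I_m(\nu)$ is finite, the right side tends to zero with $\rho$. Hence $f_V=0$ for almost every $V$. This is impossible, since $f_V$ has integral one.
\end{proof}

\section{Applications}\label{applications}

We close with two further problems whose critical dimension is determined by the construction.

\subsection{Simplices that never cross}

Call $X\subset\RR^d$ \emph{$r$-noncrossing} if any two disjoint subsets of $X$, each with at most $r+1$ points, have disjoint convex hulls. For $r=1$ this says that the complete graph on $X$ can be drawn with straight edges and no crossings. The parameters of an $r$-simplex with vertices in an $m$-dimensional set number $(r+1)m+r$, which suggests that $m$ should be at most about $d/(r+1)$. For Hausdorff dimension the answer is much larger.

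\begin{theorem}\label{noncrossing}
Let $r\ge1$ and $d>2r$. The largest Hausdorff dimension of a compact $r$-noncrossing subset of $\RR^d$ is $d-2r$.
\end{theorem}

\begin{proof}
By Corollary \ref{value}, there is a compact set $X$ of dimension $d-2r$ in $2r$-general position. If two disjoint subsets of $X$ with at most $r+1$ points each had intersecting convex hulls, their union would be an affinely dependent set of at most $2r+2$ points. So $X$ is $r$-noncrossing.

Conversely, let $X$ be compact with $\hausdim X>d-2r$. By the slicing theorem, some $2r$-plane contains $2r+3$ points of $X$. The van Kampen--Flores theorem \cite[Section 5.1]{Matousek} states that any $2r+3$ points of $\RR^{2r}$ include two disjoint subsets, of at most $r+1$ points each, whose convex hulls meet. Hence $X$ is not $r$-noncrossing.
\end{proof}

\subsection{Subgroups with small sections}

Erd\H{o}s and Volkmann \cite{EV} showed that the real line has Borel subgroups of every Hausdorff dimension in $[0,1]$. In $\RR^d$ one can ask how large a Borel subgroup may be if all of its linear sections of a given dimension are countable. The extremal group can be chosen so that these sections have the least possible rank. Any $k$ independent elements span a $k$-dimensional subspace, so the rank bound below cannot be lowered.

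\begin{theorem}\label{groups}
Let $1\le k<d$. There is a $\sigma$-compact subgroup $G$ of $\RR^d$ with $\hausdim G=d-k$ that meets every $k$-dimensional linear subspace in a group of rank at most $k$. Every Borel subgroup of larger dimension meets some $k$-dimensional linear subspace in an uncountable set.
\end{theorem}

\begin{proof}
We begin with the second assertion. If $G$ is a Borel subgroup with $\hausdim G>d-k$, then by the slicing theorem some $k$-plane meets $G$ in an uncountable set. Translating this plane by the negative of a point of the intersection, we may assume that it passes through the origin.

For the first assertion, let $X$ be the compact $k$-free set obtained in the proof of Theorem \ref{main} with $Y=[0,1]^d$ and $s=d$. Let $G$ be the group generated by $X-X$. It is $\sigma$-compact and contains a translate of $X$, so $\hausdim G\ge d-k$.

Suppose $v_1,\dots,v_{k+1}\in G$ are linearly independent over $\ZZ$. There are distinct points $x_1,\dots,x_n\in X$ and an integer matrix $A$, with rows summing to zero, such that $v_r=\sum_iA_{ri}x_i$ for each $r$. If the rows of $A$ were linearly dependent, they would satisfy a nontrivial integer relation, and so would the $v_r$. Hence $A$ is balanced. Since $X$ is $k$-free, $v_1,\dots,v_{k+1}$ are linearly independent over $\RR$, and they cannot lie in a common $k$-dimensional subspace. Thus every such subspace meets $G$ in a group of rank at most $k$. A subgroup of $\RR^d$ of finite rank is countable, so the second assertion gives $\hausdim G\le d-k$.
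\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS}
V.~G. Boltyanskii, S.~S. Ryshkov and Yu.~A. Shashkin, \emph{On $k$-regular imbeddings and their application to the theory of approximation of functions}, Uspekhi Mat. Nauk \textbf{15} (1960), no.~6, 125--132.

\bibitem{Borsuk}
K.~Borsuk, \emph{On the $k$-independent subsets of the Euclidean space and of the Hilbert space}, Bull. Acad. Polon. Sci. Cl. III \textbf{5} (1957), 351--356.

\bibitem{EV}
P.~Erd\H{o}s and B.~Volkmann, \emph{Additive Gruppen mit vorgegebener Hausdorffscher Dimension}, J. Reine Angew. Math. \textbf{221} (1966), 203--208.

\bibitem{Falconer}
K.~J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{FP}
R.~Fraser and M.~Pramanik, \emph{Large sets avoiding patterns}, Anal. PDE \textbf{11} (2018), 1083--1111.

\bibitem{Hawkes}
J.~Hawkes, \emph{Trees generated by a simple branching process}, J. London Math. Soc. (2) \textbf{24} (1981), 373--384.

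\bibitem{KahaneInt}
J.-P. Kahane, \emph{Sur la dimension des intersections}, Aspects of Mathematics and its Applications, North-Holland, 1986, 419--430.

\bibitem{KahaneMart}
J.-P. Kahane, \emph{Positive martingales and random measures}, Chinese Ann. Math. Ser. B \textbf{8} (1987), 1--12.

\bibitem{Keleti}
T.~Keleti, \emph{A 1-dimensional subset of the reals that intersects each of its translates in at most a single point}, Real Anal. Exchange \textbf{24} (1998/99), 843--844.

\bibitem{Maga}
P.~Maga, \emph{Full dimensional sets without given patterns}, Real Anal. Exchange \textbf{36} (2010/11), 79--90.

\bibitem{Marstrand}
J.~M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{Mathe}
A.~M\'ath\'e, \emph{Sets of large dimension not containing polynomial configurations}, Adv. Math. \textbf{316} (2017), 691--709.

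\bibitem{Matousek}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam Theorem}, Springer, 2003.

\bibitem{Mattila75}
P.~Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{1} (1975), 227--244.

\bibitem{MattilaBook}
P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
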